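\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sQ}{{}^*\Q}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title[Optimal bounds for $u_n+u_m=w p_1^{z_1}\cdots p_s^{z_s}$]{Optimal bounds for Diophantine equations of the form $u_n+u_m=w p_1^{z_1}\cdots p_s^{z_s}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_n$ be an arbitrary non-degenerate binary recurrence. We solve the equation $u_n+u_m=wp_1^{z_1}\cdots p_s^{z_s}$ effectively, with no condition on the sign of the discriminant or on the primes. Outside two explicit families we bound $n$ linearly in the logarithm of the radical of $wp_1\cdots p_s$. The bound is uniform in the recurrence, and its leading coefficient is best possible. The proof uses the Jacobian inequality from OpenAI's recent preprint on Vojta's conjecture. As an example we find the asymptotic size of the radical of a sum of two Fibonacci numbers and of two Lucas numbers.
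\end{abstract}

\maketitle

\section{Introduction}

Sums of recurrence terms with prescribed prime factors have received much attention during the last decade. Bravo and Luca \cite{BL} found all powers of two which are sums of two Fibonacci numbers. Pink and Ziegler \cite{PZ} then studied the equation
\begin{equation}\label{eq:main}
u_n+u_m=wp_1^{z_1}\cdots p_s^{z_s},\qquad n\ge m\ge0,\quad z_i\ge 0,
\end{equation}
for a binary recurrence $u_n$, an integer $w\ne0$ and distinct primes $p_i$. They bounded its solutions effectively when the discriminant is positive, no $p_i$ divides both coefficients of the recurrence, and two exceptional configurations are excluded. Longer sums were treated by Mazumdar and Rout \cite{MR}, Bugeaud \cite{Bu}, and Rout and Meher \cite{RM}. The effective results of these papers rest on Baker's method and need a dominant root, and their bounds for $n$ grow at least exponentially with $s$. Without a dominant root, \eqref{eq:main} has to be viewed as a unit equation in five terms. Bajpai and Bennett \cite{BB} solve such equations when at most three places are involved.

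In December 2026 a new tool appeared in OpenAI's preprint on Vojta's conjecture \cite{OAI}. It has been applied to the zeros, the growth and the signs of single terms of recurrences, see He and Jian \cite{HJ} and also \cite{Sk1,Sk2}. After these works one expects some effective bound for \eqref{eq:main} in general. The aim of this paper is to find the optimal one. A general inequality for sums of four units cannot give it: the identity $8^j+3\cdot4^j+3\cdot 2^j+1=(2^j+1)^3$ forces a coefficient of at least $3$, where we shall obtain $1$ or $2$.

We need some notation. Let $u_n=Au_{n-1}+Bu_{n-2}$ with integers $A,B,u_0,u_1$. Let $\Delta=A^2+4B$, and let $\alpha,\beta$ be the roots of $X^2-AX-B$, with $|\alpha|\ge|\beta|$. Put $a=u_1-u_0\beta$ and $b=u_1-u_0\alpha$. We always assume that the sequence is \emph{non-degenerate}, that is, $ab\alpha\beta\ne0$ and $\alpha/\beta$ is not a root of unity. Then $|\alpha|>1$ and
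$$u_n=\frac{a\alpha^n-b\beta^n}{\alpha-\beta}.$$
We write $\rad(x)$ for the product of the primes dividing $x$ and $h$ for the absolute logarithmic height, and we put
\begin{gather*}
M=\max\{2,|A|,|B|,|u_0|,|u_1|\},\qquad R=\rad(wp_1\cdots p_s),\\
\chi=h(\alpha/\beta)=\log|\alpha|-\tfrac12\log\gcd(A^2,B).
\end{gather*}
A pair $(n,m)$ is called \emph{exceptional} if
\begin{itemize}
\item[(E1)] $\beta=\pm1$ and $a\alpha^m=b(\beta^n+\beta^m)$, or
\item[(E2)] $\beta=-1$ and $n-m$ is odd.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{th:main}
For every $\eps>0$ there is an effectively computable constant $C$, depending only on $\eps$, with the following property. For every non-degenerate binary recurrence, every solution of \eqref{eq:main} with $n>C\log M$ and $(n,m)$ not exceptional satisfies
\begin{equation}\label{eq:bound}
\max\Bigl\{n\chi,\sum_{p_i\nmid\gcd(A,B)}z_i\log p_i\Bigr\}\le(\kappa+\eps)\log R .
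\end{equation}
Here $\kappa=2$ if $\alpha$ and $\beta$ are multiplicatively dependent and
\begin{equation}\label{eq:strip}
|Qn-Pm|\le C\log M\quad\text{for some integers }0\le Q<P\le C,
\end{equation}
and $\kappa=1$ in all other cases. In particular $\kappa=1$ whenever $\Delta<0$.
\end{theorem}

The roots are multiplicatively dependent exactly when $B=\pm1$ or when they are, up to sign, powers of one rational integer. Indeed, for irrational roots a relation $\alpha^i\beta^j=1$ and its conjugate force $i=j$. Both possibilities imply $\Delta>0$. The exponents $z_i$ missing from \eqref{eq:bound} are bounded by means of $p_i^{z_i}\le2(|a|+|b|)|\alpha|^n$.

Let us explain in which sense Theorem \ref{th:main} is sharp. Take $m=n$ and $w=\pm1$, and let the $p_i$ be the prime factors of $2u_n$. The number $\Delta u_n^2/\gcd(A^2,B)^n$ is an integer of size $O(e^{2n\chi})$, so $\log R\le n\chi+O(1)$. Hence $\kappa=1$ cannot be lowered for any sequence. The value $\kappa=2$ is attained by the Lucas numbers, since $L_{4j}+L_0=L_{2j}^2$. The threshold $C\log M$ has the right order, since the shifted Fibonacci sequence $u_j=F_{j-n}$ has $u_n+u_{n-1}=1$ and $M=F_n$ for $n\ge3$. Finally, as observed in \cite{PZ}, both exceptional cases can produce infinitely many solutions. For $u_n=2^n-1$ we have $u_n+u_1=2^n$, and for $u_n=(2^n-(-1)^n)/3$ we have $u_n+u_{n-1}=2^{n-1}$.

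\begin{corollary}\label{cor:alg}
For every non-degenerate binary recurrence and all $w,p_1,\dots,p_s$, the solutions of \eqref{eq:main} can be determined effectively. There are infinitely many if and only if some solution is exceptional and every prime factor of the integer $\alpha$ is among the $p_i$.
\end{corollary}

\begin{corollary}\label{cor:prime}
Put $\kappa_0=1$ if $\alpha,\beta$ are multiplicatively independent, and $\kappa_0=2$ otherwise. Let $(n,m)$ be non-exceptional, with $u_n+u_m\neq0$.
\begin{enumerate}[(i)]
\item The greatest prime factor of $u_n+u_m$ exceeds $(\chi/\kappa_0-\eps)n$ once $n$ exceeds a bound computable from $\eps$ and the sequence.
\item If \eqref{eq:main} holds with $z_i>\kappa_0$ for all $i$, then $n\le C_0\log(M|w|)$ with a computable absolute constant $C_0$. This bound depends neither on $s$ nor on the primes.
\end{enumerate}
\end{corollary}

The lower bounds for the greatest prime factor in \cite{Bu,RM} have the order $\log n\log\log n/\log\log\log n$. For independent roots we can also allow any number of summands.

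\begin{theorem}\label{th:many}
Let $\alpha,\beta$ be multiplicatively independent, $t\ge1$ and $\eps>0$. There is a constant $C$, computable from $t$, $\eps$ and the sequence, with the following property. Suppose that
$$u_{n_1}+\dots+u_{n_t}=wp_1^{z_1}\cdots p_s^{z_s},\qquad n_1\ge\dots\ge n_t\ge0,\quad n_1>C,$$
and that none of the sums $\alpha^{n_1}+\dots+\alpha^{n_j}$ and $\beta^{n_1}+\dots+\beta^{n_j}$ with $1\le j\le t$ vanishes. Then \eqref{eq:bound} holds with $n=n_1$ and $\kappa=1$.
\end{theorem}

For irrational roots the last hypothesis is necessary, since otherwise $n_1,\dots,n_j$ can be increased simultaneously without changing the sum.

Two remarks on the nature of these results are in order. First, they all rest on Theorem \ref{th:OAI} below, which comes from the preprint \cite{OAI}. We use it in the formulation recorded in \cite{HJ} and do not reprove it. Second, our constants are found by a terminating search through formal proofs, and we give no numerical value for them. For actual computations with $\Delta>0$, the algorithm of \cite{PZ} remains the method to use.

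The paper is organized as follows. Section \ref{sec:aux} collects the tools. In Section \ref{sec:jac} we show that a square-free Laurent polynomial takes almost square-free values at independent units. For single terms of binary recurrences, results of this kind were deduced from the $abc$ conjecture by Ribenboim and Walsh \cite{RW}. Sections \ref{sec:van}--\ref{sec:lemma} prove Theorem \ref{th:main} by finding out when the polynomial behind $u_n+u_m$ can have a repeated factor. Section \ref{sec:ref} determines the best coefficient for each individual sequence and proves Theorem \ref{th:many}. The corollaries are proved in Section \ref{sec:alg}, and Section \ref{sec:ex} treats the Fibonacci and Lucas numbers.

\section{Notations and auxiliary results}\label{sec:aux}

A \emph{system} is a choice, for every place $v$ of $\Q$, of an extension $|\cdot|_v$ to $\overline\Q$ of the usual absolute value, where $|p|_p=1/p$. Let $K$ be a field of degree at most two, with conjugation $x\mapsto x'$ (the identity if $K=\Q$). The height of a projective point over $K$ is
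\begin{equation}\label{eq:height}
h(x_1:\dots:x_q)=\frac12\sum_v\Bigl(\log\max_i|x_i|_v+\log\max_i|x_i'|_v\Bigr).
\end{equation}
Thus it is the mean of $\sum_v\log\max_i|x_i|_v$ over two systems. We often use that $h(x)>0.24$ if $x\in K^\times$ is not a root of unity (cf.\ \cite[Lemma 3]{PZ}). In particular $\chi>0.24$. For a finite set $S$ of places we put $\ell(S)=\sum_{p\in S,\,p\neq\infty}\log p$.

The first lemma concerns polynomials with few terms. Monomials are invertible in a ring of Laurent polynomials, so they never count as factors.

\begin{lemma}\label{lem:sparse}
Let $F=\sum c_iW^{\nu_i}$ be a Laurent polynomial in $\rho$ variables over a field of characteristic zero. Suppose that it has at most four terms, and that its exponents include $0$ and generate $\Z^\rho$.
\begin{enumerate}[(i)]
\item If $\rho\ge2$, then $F$ is square-free.
\item Let $\rho=1$, and let $F$ have $D$ non-zero roots counted with multiplicity. Then it has at least $D/2$ distinct non-zero roots, unless $F=cW^j(W-\tau)^3$ with $\tau\neq0$.
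\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be a point with non-zero coordinates at which $F$ and its first derivatives vanish. Then the vector $(c_i\tau^{\nu_i})_i$ lies in the kernel of the matrix with columns $(1,\nu_i)$, which has rank $\rho+1$.

If $\rho\ge2$, the kernel has dimension at most one. The entry belonging to the exponent $0$ does not depend on $\tau$, so the vector is unique, and hence so is $\tau$. A repeated factor would give infinitely many such points. This proves (i).

Let $\rho=1$. By Vandermonde's determinant, the multiplicity of a non-zero root is less than the number of terms. So we may assume that there are four terms and a triple root. After scaling, this root is $1$ and $c_i=\prod_{j\ne i}(\nu_i-\nu_j)^{-1}$. Now $F$ has rational coefficients, and we may count its complex roots. The kernel is spanned by $(c_i)_i$ and $(c_i\nu_i)_i$, so a multiple root $\tau$ satisfies $\tau^{\nu_i}=\xi+\eta\nu_i$ for all $i$, with suitable complex $\xi,\eta$. The function $|\tau|^{2x}-|\xi+\eta x|^2$ thus has four real zeros. By Rolle's theorem its third derivative vanishes somewhere, which gives $|\tau|=1$. Then $\eta=0$, all $\tau^{\nu_i}$ are equal to $1$, and $\tau=1$. Hence there are $D-2$ distinct roots, and $D-2\ge D/2$ unless $D=3$.
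\end{proof}

Our main tool is stated in non-standard models. Let $\mathsf Z$ be ZFC without the replacement scheme. In a model of $\mathsf Z$ we denote by $\sQ$ the internal field of rational numbers and by $\Omega$ its internal algebraic closure. Elementary algebraic number theory, including the theory of heights, is provable in $\mathsf Z$ and so holds in the model. An internal real number is \emph{infinite} if it exceeds every standard integer. For internal $X>0$, we write $Y=O(X)$ if $|Y|\le cX$ for some standard rational $c$, and $Y=o(X)$ if this holds for every standard rational $c>0$. If $Y>0$ is not $O(X)$, then $X=o(Y)$.

For infinite $H$ let $k$ be the external field of all $x\in\sQ$ with $h(x)=o(H)$. Algebraic dependence over an external field always refers to polynomials of standard degree. The following result is inequality (8.1) of \cite{OAI} for algebraic charts, as stated in \cite[Arithmetic Input 4.1]{HJ}.

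\begin{theorem}[OpenAI]\label{th:OAI}
There is a consistent recursive first-order theory $\TT\supseteq\mathsf Z$ such that the following holds in every countably saturated model of $\TT$ and for every infinite $H$.

Let $r\geq1$ be standard, and let $x_1,\dots,x_r\in\sQ$ have height $O(H)$ and be algebraically independent over $k$. Let $E\subset\Omega$ be a finite extension of $k(x_1,\dots,x_r)$, and extend the $k$-derivations $\partial_j=\partial/\partial x_j$ to $E$. Take a non-empty standard finite list of tuples $f\in(E^\times)^r$ with $J_f=\det(\partial_jf_i/f_i)\ne0$. Let $S$ be an internally finite set of places with $\ell(S)=O(H)$, which contains $\infty$ and all primes at which some $x_j$ is not integral. Then for every internal system
$$\sum_{v\in S}\log\max_f|J_f|_v\le\ell(S)+o(H).$$
\end{theorem}

From now on, ``model'' means a countably saturated model of $\TT$. We return to the ordinary integers by a variant of the search principle of \cite{OAI} (see \cite[Lemma 3.1]{HJ}).

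\begin{lemma}\label{lem:transfer}
Let $\psi(\mathbf x,C)$ be an arithmetical statement on a tuple of integers $\mathbf x$ and a positive integer $C$. Suppose that its negation is a $\Sigma_1$ formula, that is, every failure is certified by a finite computation, and that $\psi(\mathbf x,C)$ provably implies $\psi(\mathbf x,C+1)$. Assume that in every model each internal $\mathbf x$ satisfies $\psi(\mathbf x,C)$ for some standard $C$. Then one can compute from $\psi$ a number $C$ such that $\psi(\mathbf x,C)$ is true for all ordinary $\mathbf x$.
\end{lemma}

\begin{proof}
Every structure has a countably saturated elementary extension. Hence $\TT$ together with the sentences $\neg\psi(\mathbf c,1),\neg\psi(\mathbf c,2),\dots$, in new constants $\mathbf c$, is not satisfiable. By compactness and completeness, $\TT$ proves $\forall\mathbf x\,\psi(\mathbf x,C)$ for some $C$. We find such a $C$ by enumerating proofs. An ordinary counterexample could be verified in $\mathsf Z$, and this would make $\TT$ inconsistent.
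\end{proof}

In our applications $\eps$ is rational, and a failure of $\psi$ consists of decidable conditions and strict inequalities between computable real numbers. So the first hypothesis will always hold.

\section{The application of the Jacobian inequality}\label{sec:jac}

We work in a model. ``Rational'' refers to $\sQ$, sets of places are internally finite, and polynomials have a standard number of variables and standard exponents. Let $K\subset\Omega$ be an internal number field of degree at most two. Let $S_0$ contain $\infty$, $2$ and the primes which ramify in $K$.

Up to the end of Lemma \ref{lem:indep} we fix an infinite $H$ with $\ell(S_0)=o(H)$. By a \emph{unit} we mean an $S_0$-unit of $K$ of height $O(H)$. A \emph{constant} is an element of the algebraic closure $\bar k$ of $k$ in $\Omega$. Equivalently, it has standard degree over $\sQ$ and height $o(H)$. A set $S$ is \emph{negligible} if $\ell(S)=o(H)$, and \emph{almost all} primes means all primes outside a negligible set. Absolute values are taken in an arbitrary internal system.

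The minimal polynomial over $\sQ$ of a constant $c\neq0$ has its coefficients and its discriminant in $k$. So for almost all $p$ we have $|c|_p=1$, and $\sQ(c)$ is unramified at $p$. Consequently, if $G\ne0$ is a Laurent polynomial in units with constant coefficients, then
\begin{equation}\label{eq:discrete}
|G|_p\in\{1,p^{-1},p^{-2},\dots\}\quad\text{for almost all }p .
\end{equation}
Since $G$ has standard degree and height $O(H)$, the primes with $|G|_p<1$ form a set with $\ell=O(H)$.

Let $\omega=(\omega_1,\dots,\omega_r)$ be a tuple of units which are algebraically independent over $\bar k$. The derivations $D_j=\omega_j\,\partial/\partial\omega_j$ extend to the algebraic closure of $\bar k(\omega)$, and their common kernel there is $\bar k$. For an $r$-tuple $f$ of non-zero elements of this closure put $\Theta_f=\det(D_jf_i/f_i)$. We call $\omega$ \emph{admissible} if
\begin{equation}\label{eq:toric}
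\sum_{v\in S}\log^+\max_f|\Theta_f|_v\le\ell(S)+o(H)
\end{equation}
for every standard finite list of such tuples, every $S$ with $\ell(S)=O(H)$ and every system. Here $\log^+x=\log\max\{1,x\}$. Note that if $f$ arises from $\omega$ by replacing $\omega_j$ with $g$, then $\Theta_f=D_jg/g$.

The device in the next proof, by which additional tuples pay for additional primes, is also used in \cite{HJ}.

\begin{lemma}\label{lem:toric}
Let $\omega_1,\dots,\omega_r$ be algebraically independent units such that every $x_j=\omega_j+\omega_j^{-1}$ is rational. Then $\omega$ is admissible.
\end{lemma}

\begin{proof}
The $x_j$ are algebraically independent, have height $O(H)$, and are integral outside $S_0$. Since $D_j=(\omega_j-\omega_j^{-1})\partial_j$, we have $J_f=\Theta_f/\Pi$ with $\Pi=\prod_j(\omega_j-\omega_j^{-1})$. The number $\Pi^2=\prod_j(x_j^2-4)$ is rational and non-zero. Let $T$ be the set of primes outside $S\cup S_0$ which divide it, and put $S'=S\cup S_0\cup T$. Then $\ell(S')=O(H)$, and $\sum_{v\in S'}\log|\Pi|_v=0$ by the product formula.

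Discard the tuples with $\Theta_f=0$. Add the tuple $\omega$, for which $\Theta=1$. For each $j$, add also the tuple obtained by replacing $\omega_j$ with $\omega_j^2-1$, for which $\Theta=2\omega_j^2/(\omega_j^2-1)$. A prime $p\in T$ is odd and unramified in $K$, so one of the latter tuples has $|\Theta|_p\ge p$. Theorem \ref{th:OAI} for $S'$ now shows that the left side of \eqref{eq:toric} plus $\ell(T)$ is at most $\ell(S)+\ell(S_0)+\ell(T)+o(H)$.
\end{proof}

Part (i) of the following lemma is an analogue of the gcd theorems of Corvaja and Zannier \cite{CZ} and Levin \cite{Le}; the link between such theorems and Vojta's conjecture is due to Silverman \cite{Si}. The passage from (i) to (ii) is familiar over function fields, see \cite{GNSW}. Part (iii) follows the Vandermonde argument of \cite{HJ}.

\begin{lemma}\label{lem:local}
Let $\omega$ be admissible, and let $\RR=\bar k[\omega_1^{\pm1},\dots,\omega_r^{\pm1}]$.
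\begin{enumerate}[(i)]
\item If $G_1,\dots,G_q\in\RR$ have no common factor, then $\max_i|G_i|_p=1$ for almost all $p$.
\item If $G\in\RR$ is square-free, then $|G|_p\ge1/p$ for almost all $p$.
\item If $c\omega^\nu$ is a term of $G\in\RR\setminus\{0\}$ and $S$ is negligible, then
$$\sum_{v\in S}\log^+|c\omega^\nu/G|_v=o(H).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a non-zero ideal $I$ with a given finite list of generators, let $T(I)$ be the set of primes at which all generators have absolute value less than $1$. By \eqref{eq:discrete}, an inclusion $I\subset I'$ implies $T(I')\subset T(I)$ up to a negligible set. In particular the choice of generators does not matter. Moreover $T(II')\subset T(I)\cup T(I')$ up to a negligible set.

We must show that $T(I)$ is negligible if the zero set of $I$ is empty or has codimension at least two. Let $I$ be a maximal counterexample. By the two rules above, $I$ is a prime ideal. By the Jacobian criterion there are $G,G'\in I$ and $i\ne j$ with
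$$\delta=D_iG\,D_jG'-D_jG\,D_iG'\notin I.$$
By maximality $T(I+(\delta))$ is negligible. Replacing $\omega_i,\omega_j$ with $G,G'$ gives a tuple with $\Theta=\delta/(GG')$. Hence $|\Theta|_p\ge p^2$ on a set $T$ consisting of almost all primes of $T(I)$. Now \eqref{eq:toric} gives $2\ell(T)\le\ell(T)+o(H)$. So $T(I)$ is negligible, a contradiction.

(ii) The elements $G,D_1G,\dots,D_rG$ have no common factor. By (i) and \eqref{eq:discrete}, almost all primes with $|G|_p<1/p$ satisfy $\max_j|D_jG/G|_p\ge p^2$. As before, \eqref{eq:toric} shows that these primes form a negligible set.

(iii) The $x\in\Omega$ with $\sum_{v\in S}\log^+|x|_v=o(H)$ form a $\Q$-algebra. By \eqref{eq:toric} it contains $D_jg/g$ for all non-zero $g\in\RR$. Hence it contains every $D_{j_1}\cdots D_{j_q}G/G$, since this is zero or a product of such quotients. Choose a polynomial $L$ over $\Q$ which equals $1$ at $\nu$ and $0$ at the other exponents of $G$. Then $c\omega^\nu=L(D_1,\dots,D_r)G$, and (iii) follows.
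\end{proof}

Next we show that multiplicative independence is enough. As in \cite{HJ}, the point is that certain logarithmic derivatives are constants. We deduce this from Lemma \ref{lem:local}.

\begin{lemma}\label{lem:indep}
Units $\omega_1,\dots,\omega_r$ which are multiplicatively independent modulo constants are algebraically independent over $\bar k$, and they form an admissible tuple.
\end{lemma}

\begin{proof}
Assume first that all $\omega_j+\omega_j^{-1}$ are rational. By Lemma \ref{lem:toric} we only need to prove algebraic independence. Suppose that $\omega_1,\dots,\omega_l$ are algebraically independent and that $\xi=\omega_{l+1}$ is algebraic over them. Then $l\ge1$, and Lemma \ref{lem:local} applies to $\RR=\bar k[\omega_1^{\pm1},\dots,\omega_l^{\pm1}]$. Let $N$ be the degree of $\xi$ over the fraction field of $\RR$. Fix $j\le l$ and put $\lambda=D_j\xi/\xi$. This number lies in $k(\omega_1,\dots,\omega_l,\xi)\subset K$.

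We claim that $|\lambda|_p\le1$ for almost all $p$. Choose $G_0\in\RR\setminus\{0\}$ such that $G_0\lambda$ is integral over $\RR$. Then $|G_0\lambda|_p\le1$ for almost all $p$. So it suffices to consider, for each irreducible factor $G$ of $G_0$, the primes with $|G|_p<1$.

Let $\mathcal O$ be a proper valuation ring of $\bar k(\omega_1,\dots,\omega_l,\xi)$ containing $\RR_{(G)}[\xi]$. It is a discrete valuation ring above $\RR_{(G)}$, with a uniformizer $\pi$ and a ramification index $e\le N$. The residue characteristic is zero, so the different is generated by $\pi^{e-1}$, and it annihilates the differentials of $\mathcal O$ over $\RR_{(G)}$ (see \cite[Chapter III, \S\S6--7]{Se}). Since $D_j$ preserves $\RR_{(G)}$, we get $\pi^{e-1}D_j\xi\in\mathcal O$. As $e(N-1)\ge N(e-1)$, it follows that $G^{N-1}(D_j\xi)^N\in\mathcal O$. This holds for all $\mathcal O$, so this element is integral over $\RR_{(G)}[\xi]$. Hence there is $G'\in\RR$, prime to $G$, such that
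$$G'\,G^{N-1}(\xi\lambda)^N\quad\text{is integral over }\RR[\xi].$$
By Lemma \ref{lem:local}, almost all primes with $|G|_p<1$ satisfy $|G'|_p=1$ and $|G|_p=1/p$. Since $\xi$ is a unit, almost all of them satisfy $|\lambda|_p^N\le p^{N-1}$. But $\lambda\in K$, so for $p\notin S_0$ the inequality $|\lambda|_p<p$ implies $|\lambda|_p\le1$. This proves the claim.

By the claim and \eqref{eq:toric}, we have $\sum_v\log^+|\lambda|_v=o(H)$ for every system. So $\lambda$ is a constant. Therefore the monomials in $\omega_1,\dots,\omega_l,\xi$ are simultaneous eigenvectors of the $\bar k$-linear maps $D_1,\dots,D_l$. Distinct monomials have distinct tuples of eigenvalues, because their quotient is not a constant. Hence they are linearly independent over $\bar k$, contrary to the choice of $\xi$.

In the general case, consider the $\Q$-vector space spanned by the $\omega_j$ and their conjugates $\omega_j'$ modulo constants. It has a basis $\xi_1,\dots,\xi_l$ chosen among the $\omega_j\omega_j'$ and the $\omega_j/\omega_j'$. This basis is admissible by the first case. Complete $\omega$ by units to a second basis $\omega_1,\dots,\omega_l$. Each basis is algebraic over the other, and their determinants $\Theta_f$ differ by a fixed non-zero standard rational factor. So the second basis is admissible too. Appending $\omega_{r+1},\dots,\omega_l$ to the $r$-tuples $f$, we obtain \eqref{eq:toric} for $\omega$.
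\end{proof}

From now on we vary $H$. A first consequence is a bound for unit equations, close to \cite[Proposition 4.2]{HJ}.

\begin{lemma}\label{lem:unit}
Let $q\ge2$ be standard, and let $t_1,\dots,t_q$ be $S_0$-units of $K$ with sum zero and with no vanishing proper subsum. Then $h(t_1:\dots:t_q)=O(\ell(S_0))$.
\end{lemma}

\begin{proof}
Otherwise $H=h(t_1:\dots:t_q)$ is infinite and $\ell(S_0)=o(H)$. The group generated by the $t_i/t_1$ is free modulo constants, and it has positive rank by the choice of $H$. Write $t_i/t_1=c_i\omega^{\nu_i}$ with a basis $\omega$ and constants $c_i$. By Lemma \ref{lem:indep}, the terms with $\nu_i=0$ have sum zero. They form a non-empty proper subsum, a contradiction.
\end{proof}

To obtain results which are uniform in the sequence, we need a second and smaller scale. Let $\mu\ge\log2$ satisfy $\ell(S_0)=O(\mu)$. We call $x\in K$ \emph{small} if $h(x)=O(\mu)$. The small numbers form a field $K_0$, and $K^\times/K_0^\times$ is torsion-free. For a Laurent polynomial $G=\sum c_\nu W^\nu$, let $h(G;\omega)$ be the height of the projective point $(c_\nu\omega^\nu)_\nu$. For $x\in K^\times$, let $\Lambda(x)$ be the sum of $\log p$ over the primes with $|x|_p<1$ in some system. Thus $\Lambda(x)=\log\rad(x)$ for rational integers $x$. Multiplication of $x$ by an $S_0$-unit or by a non-zero small number changes $\Lambda(x)$ by $O(\mu)$.

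\begin{proposition}\label{prop:rad}
Let $\mu=o(H)$. Let $\omega_1,\dots,\omega_\rho$ be $S_0$-units of $K$ of height $O(H)$ which are multiplicatively independent modulo $K_0^\times$. Let $G\neq0$ be a square-free Laurent polynomial over $K_0$. Then $G(\omega)\ne0$ and
$$h(G;\omega)\le\Lambda(G(\omega))+o(H).$$
\end{proposition}

\begin{proof}
We first show that the $\omega_j$ are algebraically independent over $K_0$. Take a relation with as few terms as possible. Enlarge $S_0$ so that its coefficients become $S_0$-units; this keeps $\ell(S_0)=O(\mu)$. By Lemma \ref{lem:unit} the quotient of two distinct monomials is then small, which is impossible. In particular $G(\omega)\ne0$.

The vectors $\nu\in\Z^\rho$ with $h(\omega^\nu)=o(H)$ form a direct summand of $\Z^\rho$. After a monomial change of variables we may therefore assume that $\omega_{r+1},\dots,\omega_\rho$ are constants and that $\omega_1,\dots,\omega_r$ are multiplicatively independent modulo constants. If $r=0$, there is nothing to prove. Otherwise put
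$$G_1=G(W_1,\dots,W_r,\omega_{r+1},\dots,\omega_\rho).$$
By algebraic independence $G_1$ is square-free over $K_0(\omega_{r+1},\dots,\omega_\rho)$, and hence over $\bar k$. For the same reason, no terms cancel under the substitution. So the height of the terms of $G_1$ at $(\omega_1,\dots,\omega_r)$ is $h(G;\omega)+o(H)$. Call these terms $t_\nu$.

Fix a system. By Lemmas \ref{lem:indep} and \ref{lem:local}(ii) there is a negligible set $S\ni\infty$ outside which all $|t_\nu|_p=1$ and $|G(\omega)|_p\ge1/p$. In the sum
$$\sum_v\log\max_\nu|t_\nu/G(\omega)|_v$$
the places outside $S$ thus contribute at most $\Lambda(G(\omega))$. The places in $S$ contribute at most $o(H)$ by Lemma \ref{lem:local}(iii). The proposition now follows from \eqref{eq:height}.
\end{proof}

\section{The case of a vanishing subsum}\label{sec:van}

We begin the proof of Theorem \ref{th:main}. Put $U=u_n+u_m\ne0$ and $d=n-m$, and let $U^*$ be the largest divisor of $U$ prime to $\gcd(A,B)$. Since $\rad(U)\le R$, it suffices to prove
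\begin{equation}\label{eq:goal}
\max\{n\chi,\log U^*\}\le(\kappa+\eps)\log\rad(U).
\end{equation}
This statement involves only the six integers $A,B,u_0,u_1,n,m$. By Lemma \ref{lem:transfer} we may take them to be internal integers of a model. We may assume that $(n,m)$ is not exceptional and that
$$\mu:=\log M=o(n).$$
Call $(n,m)$ \emph{special} if $\alpha,\beta$ are multiplicatively dependent and $Qn-Pm=O(\mu)$ for some standard $0\le Q<P$. We have to prove \eqref{eq:goal} with $\kappa=2$ for special pairs, and with $\kappa=1$ for all others. For this it is enough to find $H$ with
\begin{align}
\max\{n\chi,\log U^*\}&\le H+O(\mu),\label{eq:H1}\\
H&\le\kappa\log\rad(U)+o(H),\label{eq:H2}
\end{align}
since \eqref{eq:H1} implies $\mu=o(H)$.

Let $K=\sQ(\alpha)$, and let $S_0$ consist of $\infty$ and the primes dividing the rational integer $2B\Delta ab$. Then $\ell(S_0)=O(\mu)$, and $a,b,\alpha,\beta,\alpha-\beta$ are small $S_0$-units. We have $(\alpha-\beta)U=y_1+y_2+y_3+y_4$ with
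$$y_1=a\alpha^n,\qquad y_2=a\alpha^m,\qquad y_3=-b\beta^n,\qquad y_4=-b\beta^m .$$

\begin{lemma}\label{lem:upper}
Let $(\alpha-\beta)U=t_1+\dots+t_q$ with $q$ standard and $t_i\in K^\times$. Suppose that $t_1=c_1\alpha^{i}$ and $t_2=c_2\beta^{j}$ with small $c_1,c_2$. Then $\log U^*\le h(t_1:\dots:t_q)+O(\mu)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:height} to the coordinates $t_l/((\alpha-\beta)U)$, whose sum is $1$. The summands are non-negative at the primes, and at least $-\log q$ at infinity. If $p\nmid\gcd(A,B)$, then $|\alpha|_p=1$ or $|\beta|_p=1$, so the summand is at least $\log\min\{|c_1|_p,|c_2|_p\}-\log|U|_p$. Summation gives the claim.
\end{proof}

We have
\begin{equation}\label{eq:13}
h(y_1/y_3)=n\chi+O(\mu),
\end{equation}
so $y_1/y_3$ is not small. Neither is $y_1/y_4$. If $\alpha$ is irrational, this is because $y_1/y_4$ divided by its conjugate equals $(a/b)^2(\alpha/\beta)^{n+m}$. If $\alpha$ is rational and $\alpha/\beta=\alpha_0/\beta_0$ in lowest terms, then $\alpha_0^n$ divides the numerator of $\alpha^n/\beta^m$, whence
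\begin{equation}\label{eq:14}
h(y_1/y_4)\ge n\chi+O(\mu).
\end{equation}

Suppose now that a subsum of the $y_i$ vanishes, and take a minimal one. By Lemma \ref{lem:unit} the quotients of its terms are small. Since $y_1+y_2\ne0$, the subsum does not contain $y_1$. Note that if $\beta$ is a root of unity, then $\beta=\pm1$, for otherwise its conjugate $\alpha$ would be a root of unity too. There are four possibilities.
\begin{itemize}
\item If $y_3+y_4=0$, then $\beta^d=-1$. This is the excluded case (E2).
\item If $y_2+y_3+y_4=0$, then $y_2/y_4$ and $y_3/y_4=\beta^d$ are small. The first fact gives $m=O(\mu)$, so $d\ne O(\mu)$. The second then gives $\beta=\pm1$. This is the excluded case (E1).
\item If $y_2+y_4=0$, then $(\alpha-\beta)U=y_1+y_3$. We put $\omega=y_1/y_3$.
\item If $y_2+y_3=0$, then $(\alpha-\beta)U=y_1+y_4$. Here $\alpha$ is rational, since otherwise conjugation would give $y_1+y_4=0$. We put $\omega=y_1/y_4$.
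\end{itemize}
In the last two cases let $H=h(\omega)$. Then \eqref{eq:H1} follows from \eqref{eq:13}, \eqref{eq:14} and Lemma \ref{lem:upper}. Proposition \ref{prop:rad} with $G=1+W$ gives \eqref{eq:H2} with $\kappa=1$.

\section{The case of no vanishing subsum}\label{sec:gen}

Now assume that no subsum vanishes, and put $H=h(y_1:y_2:y_3:y_4)$. Again \eqref{eq:H1} follows from \eqref{eq:13} and Lemma \ref{lem:upper}. In the group generated by the $y_i/y_4$ choose a basis $\omega_1,\dots,\omega_\rho$ modulo small numbers. Then $\rho\ge1$ and $h(\omega_j)=O(H)$. Write $y_i/y_4=c_i\omega^{\nu_i}$ with small $c_i$, and put
$$F=\sum_{i=1}^4c_iW^{\nu_i},\qquad\text{so that}\qquad F(\omega)=(\alpha-\beta)U/y_4 .$$
Since no subsum vanishes, every $\nu_i$ survives when like terms are collected. So Lemma \ref{lem:sparse} applies to $F$, and
$$h(F;\omega)=H+O(\mu),\qquad\Lambda(F(\omega))=\log\rad(U)+O(\mu).$$
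If $F$ is square-free, Proposition \ref{prop:rad} gives \eqref{eq:H2} with $\kappa=1$. By Lemma \ref{lem:sparse}(i) this settles the case $\rho\ge2$. It also settles the case covered by the next lemma, whose proof is deferred to Section \ref{sec:lemma}.

\begin{lemma}\label{lem:close}
If $\rho=1$ and $d=O(\mu)$, then $F$ is square-free.
\end{lemma}

There remains the case $\rho=1$ and $d\ne O(\mu)$. We claim that $(n,m)$ is then special. The numbers $y_1/y_2=\alpha^d$ and $y_3/y_4=\beta^d$ are dependent modulo small numbers. So $d\,h(\alpha^i\beta^j)=O(\mu)$ for some standard $(i,j)\ne(0,0)$. Hence $\alpha^i\beta^j$ is a root of unity, and $\alpha,\beta$ are multiplicatively dependent. In the same way $y_1/y_3$ and $y_2/y_4$ are dependent modulo small numbers, which gives $Qn-Pm=O(\mu)$ for some standard $(P,Q)\neq(0,0)$ with $P\ge0$. From $0\le m\le n$ and $\mu=o(d)$ we obtain $0\le Q<P$. This proves the claim.

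Next, $F$ is not of the form $cW^j(W-\tau)^3$. For in such a polynomial the product of the two inner terms is $9$ times the product of the two outer terms. So one of the numbers
$$\frac{y_1y_2}{y_3y_4}=\frac{a^2}{b^2}\Bigl(\frac\alpha\beta\Bigr)^{n+m},\qquad\frac{y_1y_4}{y_2y_3}=\Bigl(\frac\alpha\beta\Bigr)^d,\qquad\frac{y_1y_3}{y_2y_4}=(-B)^d$$
would equal $9^{\pm1}$. The first two are not small, and the third is a power of an integer with infinite exponent. Hence this is impossible.

Let $F$ have $D$ non-zero roots counted with multiplicity, $N$ of them distinct. By Lemma \ref{lem:sparse}(ii) we have $D\le2N$. Let $G\in K_0[W]$ be the square-free part of $F$, of degree $N$. Then
$$H=Dh(\omega)+O(\mu),\qquad h(G;\omega)=Nh(\omega)+O(\mu).$$
The Laurent polynomial $F/G$ has small coefficients, so $\Lambda(G(\omega))\le\Lambda(F(\omega))+O(\mu)$. Proposition \ref{prop:rad} applied to $G$ now gives \eqref{eq:H2} with $\kappa=2$. This proves Theorem \ref{th:main}, subject to Lemma \ref{lem:close}.

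\section{Proof of Lemma \ref{lem:close}}\label{sec:lemma}

We have $\nu_4=0$. In this section we put
$$P=\nu_2,\qquad Q=\nu_3,\qquad\lambda=\frac{y_1y_4}{y_2y_3}=\Bigl(\frac\alpha\beta\Bigr)^d .$$
Both $d$ and $\mu$ are $o(m)$. From $m\chi=|P|h(\omega)+O(\mu)$ we get $P\ne0$ and $h(\lambda)=d\chi=o(h(\omega))$. The latter forces $\nu_1=P+Q$. So $P$ and $Q$ are coprime, and
$$F=1+c_2W^P+c_3W^Q+\lambda c_2c_3W^{P+Q}.$$
If $Q=0$, then $F$ is a binomial, and hence square-free.

Let $Q\ne0$. Then $\beta^d=y_3/y_4$ is not small, so $d$ is infinite. On the other hand $\beta^{dP}(\alpha/\beta)^{-mQ}$ is small. If $\alpha$ were irrational, then dividing this number by its conjugate would give $dP+2mQ=O(\mu)$, which is false. So $\alpha,\beta$ are rational integers and $K=\sQ$. Moreover
$$Pd\log|\beta|=Qm\log|\alpha/\beta|+O(\mu),$$
and the left side is not $O(\mu)$. Hence $P$ and $Q$ have the same sign. Inverting $\omega$ if necessary, we may assume that both are positive.

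Suppose that $\tau\ne0$ is a multiple root of $F$, and put $X=c_2\tau^P$ and $Y=c_3\tau^Q$. Then $1+X+Y+\lambda XY=0$ and $PX+QY+(P+Q)\lambda XY=0$. Therefore
\begin{equation}\label{eq:XY}
\lambda XY=-(1+X+Y),\qquad QX+PY+P+Q=0 .
\end{equation}
We distinguish two cases.

Assume first that $X$ and $Y$ are rational. Write $X=x/z$ and $Y=y/z$ with non-zero integers satisfying $\gcd(x,y,z)=1$. Then
$$\lambda xy=-z(x+y+z),\qquad Qx+Py+(P+Q)z=0 .$$
Let $p\nmid PQ(P+Q)$ be a prime with $|\alpha/\beta|_p=1$. By the second equation $p$ divides at most one of $x,y,z$, and then by the first $p\nmid z$. If $p\mid x$, the first equation gives $p\mid y+z$, and the second gives $p\mid Qz$, which is false. Likewise $p\nmid y$. So the second equation is a unit equation for a set of places with $\ell=O(\chi)$. Lemma \ref{lem:unit} for this set yields $h(x:y:z)=O(\chi)$. Hence $d\chi=h(\lambda)=O(\chi)$, although $d$ is infinite.

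Assume now that $X$ and $Y$ are irrational. By \eqref{eq:XY},
$$\lambda QX^2+\bigl((P+Q)\lambda+Q-P\bigr)X+Q=0,$$
and $Y$ satisfies the same equation with $P$ and $Q$ interchanged. Thus $X$ and $Y$ generate one quadratic field, which contains $\tau$ because $\gcd(P,Q)=1$. Also $P\ne Q$, since otherwise $F$ would be quadratic and its double root rational. Let $\zeta$ be the quotient of $\tau$ by its conjugate. Dividing the squared traces of $X$ and $Y$ by their norms, we find
\begin{align*}
\zeta^P+2+\zeta^{-P}&=\frac{((P+Q)\lambda+Q-P)^2}{Q^2\lambda},\\
\zeta^Q+2+\zeta^{-Q}&=\frac{((P+Q)\lambda+P-Q)^2}{P^2\lambda}.
\end{align*}
The right sides are standard rational functions of $\lambda$ of degree two. Taking heights, we see that $Ph(\zeta)$ and $Qh(\zeta)$ both equal $h(\lambda)+O(1)$. As $P\ne Q$, this gives $d\chi=h(\lambda)=O(1)$, which is again a contradiction. \qed

\section{Refinements of the bound}\label{sec:ref}

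In this section the sequence is fixed, and Proposition \ref{prop:rad} is used with $\mu=1$.

\subsection{The best coefficient for a given sequence}
Let $\kappa^*$ be the upper limit of $n\chi/\log\rad(u_n+u_m)$ as $n\to\infty$, taken over the non-exceptional pairs with $u_n+u_m\ne0$. We know that $1\le\kappa^*\le2$, and that $\kappa^*=1$ for multiplicatively independent roots.

For dependent roots write $\alpha=\pm\gamma^e$ and $\beta=\pm\gamma^f$ with $\gamma\in\Q(\alpha)$, $\gamma>1$ and integers $e>f$. Condition \eqref{eq:strip} now describes finitely many lines. Each of them splits into progressions
\begin{equation}\label{eq:prog}
(n,m)=(n_0+Pq,\,m_0+Qq),\qquad q=0,2,4,\dots,
\end{equation}
with coprime $0\le Q<P$. On such a progression $(\alpha-\beta)(u_n+u_m)=\Phi(\gamma^q)$, where
$$\Phi(W)=a\alpha^{n_0}W^{eP}+a\alpha^{m_0}W^{eQ}-b\beta^{n_0}W^{fP}-b\beta^{m_0}W^{fQ}\ne0.$$

\begin{proposition}\label{prop:line}
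Let $N$ be the number of distinct non-zero roots of $\Phi$. Along \eqref{eq:prog} we have, with an effective error term,
$$\log\rad(u_n+u_m)=\frac{N}{P(e-f)}\,n\chi+o(n)\qquad(n\to\infty).$$
The number $\kappa^*$ is the largest of $1$ and the quotients $P(e-f)/N$, taken over all progressions \eqref{eq:prog} of non-exceptional pairs. In particular $\kappa^*$ is rational.
\end{proposition}

\begin{proof}
Let $G$ be the square-free part of $\Phi$. Since $\chi=(e-f)h(\gamma)$, the height $h(G;\gamma^q)=Nq\,h(\gamma)+O(1)$ agrees with the main term up to $O(1)$. So the lower bound follows from Proposition \ref{prop:rad} and Lemma \ref{lem:transfer}.

Apart from finitely many fixed primes, each prime factor $p$ of $u_n+u_m$ satisfies $|G(\gamma^q)|_p\le1/p$ in every system, while the terms of $G(\gamma^q)$ are units at $p$. Applying \eqref{eq:height} to these terms divided by their sum, we obtain the upper bound.

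By Theorem \ref{th:main}, for every $\eps>0$ the non-exceptional pairs with large $n$ and $n\chi>(1+\eps)\log\rad(u_n+u_m)$ lie on finitely many lines. This gives the assertion on $\kappa^*$, including the existence of the maximum.
\end{proof}

\subsection{Sums of more than two terms}
We prove Theorem \ref{th:many}. Put $U=u_{n_1}+\dots+u_{n_t}$, and define $U^*$ and $S_0$ as in Section \ref{sec:van}. By Lemma \ref{lem:transfer} we may work in a model in which $H=n_1$ is infinite.

Choose standard integral combinations $m_1,\dots,m_r$ of the $n_i$ which form a basis of the group generated by the $n_i$ in the torsion-free group ${}^*\Z/\Z$. Write $n_i=\nu_i\cdot(m_1,\dots,m_r)+l_i$ with standard $\nu_i\in\Z^r$ and $l_i\in\Z$. Then $\nu_1\ne0$. Since $\alpha$ and $\beta$ are multiplicatively independent, there are two places of $\Q(\alpha)$ at which the vectors $(\log|\alpha|_v,\log|\beta|_v)$ are linearly independent. These places show that $\max\{|i|,|j|\}=O(h(\alpha^i\beta^j))$. Hence the entries of
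$$\omega=(\alpha^{m_1},\dots,\alpha^{m_r},\beta^{m_1},\dots,\beta^{m_r})$$
are multiplicatively independent modulo small numbers. We have $(\alpha-\beta)U=G(\omega)$ with
$$G(X,Y)=G_1(X)-G_2(Y),\qquad G_1=a\sum_i\alpha^{l_i}X^{\nu_i},\qquad G_2=b\sum_i\beta^{l_i}Y^{\nu_i}.$$
The indices with $\nu_i=\nu_1$ form an initial segment $1,\dots,j$. So by hypothesis the coefficients of $X^{\nu_1}$ and $Y^{\nu_1}$ do not vanish, and neither $G_1$ nor $G_2$ is constant. A repeated factor of $G$ would divide a non-zero partial derivative of $G_1$ and one of $G_2$. This is impossible, since they involve disjoint sets of variables. So $G$ is square-free.

Among the terms of $G(\omega)$ are small multiples of $\alpha^{n_1}$ and of $\beta^{n_1}$. Lemma \ref{lem:upper} holds for any non-zero integer $U$, and so
$$\max\{n_1\chi,\log U^*\}\le h(G;\omega)+O(1)\le\log\rad(U)+o(n_1)$$
by Proposition \ref{prop:rad}. This proves Theorem \ref{th:many}. \qed

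\section{The algorithm and further consequences}\label{sec:alg}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
Equation \eqref{eq:main} is solved in three steps.

\smallskip
\noindent\textbf{Step I - Non-exceptional pairs.} Compute the constant $C$ of Theorem \ref{th:main} for $\eps=1$, and test all pairs with $n\le\max\{C\log M,3\chi^{-1}\log R\}$. If $\beta\ne\pm1$, this finds all solutions.

\smallskip
\noindent\textbf{Step II - Exceptional families.} In case (E1) the relation $|a\alpha^m|=2|b|$ determines $m$, and $u_n+u_m=a\alpha^n/(\alpha-\beta)$. In case (E2) we have $u_n+u_m=a\alpha^m(\alpha^d+1)/(\alpha+1)$, so $\rad(\alpha^d+1)$ divides $(\alpha+1)R$. Proposition \ref{prop:rad} for $G=1+W$ and $\omega=\alpha^d$, together with Lemma \ref{lem:transfer}, bounds $d$ effectively. Thus the exceptional solutions lie in finitely many computable families of exceptional pairs, of the form $(n_0+2j,m_0)$ or $(n_0+2j,m_0+2j)$ with $j\ge0$. On each of them $u_n+u_m=c\,\alpha^{2j}$ with a fixed integer $c\ne0$.

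\smallskip
\noindent\textbf{Step III - Factorization.} Solve $c\,\alpha^{2j}=wp_1^{z_1}\cdots p_s^{z_s}$ by comparing signs and prime factorizations. If some prime factor of $\alpha$ is not among the $p_i$, there is at most one $j$. Otherwise every solution $j$ is followed by the solution $j+1$. This also proves the criterion for infinitely many solutions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prime}]
Part (i) follows from \eqref{eq:goal} and the prime number theorem. For (ii), take $\eps=1/2$ and assume that $n>C\log M$. Then \eqref{eq:bound} gives
$$(\kappa_0+1)\bigl(\log R-\log(M|w|)\bigr)\le(\kappa_0+\tfrac12)\log R .$$
So $\log R\le6\log(M|w|)$, and a second use of \eqref{eq:bound} gives $n\le63\log(M|w|)$.
\end{proof}

\section{An example}\label{sec:ex}

We close with the two sequences which served as examples in \cite{PZ}, the Fibonacci numbers $F_n$ and the Lucas numbers $L_n$. Here $\alpha=\varphi=(1+\sqrt5)/2$, $\beta=-1/\varphi$ and $\chi=\log\varphi$. For even $n-m$ we put $i=(n+m)/2$ and $j=(n-m)/2$. We write $v_2$ for the $2$-adic valuation, with $v_2(0)=\infty$.

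\begin{theorem}\label{th:ex}
For $u_n=F_n$ and for $u_n=L_n$ we have
$$\log\rad(u_n+u_m)=(n-\delta)\log\varphi+o(n)\qquad(n\to\infty),$$
effectively and uniformly for $0\le m\le n$. Here $\delta=0$ except in the following cases.
\begin{enumerate}[(i)]
\item For $F_n$: $\delta=\gcd(i,j)$ if $4\mid n-m$ and $v_2(i)>v_2(j)$; and $\delta=m$ if $n=3m+5(-1)^m$.
\item For $L_n$: $\delta=\gcd(i,j)$ if $n-m\equiv2\pmod4$, or if $4\mid n-m$ and $v_2(i)=v_2(j)$; and $\delta=m$ if $n=3m-5(-1)^m$.
\end{enumerate}
In particular $\kappa^*=3/2$ for the Fibonacci numbers and $\kappa^*=2$ for the Lucas numbers.
\end{theorem}

\begin{proof}
Theorem \ref{th:main} with $m=n$ shows that $\log\rad(F_n)$ and $\log\rad(L_n)$ both equal $n\log\varphi+o(n)$. So we may assume that $n>m$.

Let $n-m$ be even. For even $j$ we have $F_n+F_m=F_iL_j$ and $L_n+L_m=L_iL_j$. For odd $j$ we have $F_n+F_m=L_iF_j$ and $L_n+L_m=5F_iF_j$. Put $g=\gcd(i,j)$. It is known \cite{McD} that $\gcd(F_i,F_j)=F_g$, that $\gcd(L_i,L_j)=L_g$ if $v_2(i)=v_2(j)$, and that $\gcd(F_i,L_j)=L_g$ if $v_2(i)>v_2(j)$. In the other cases the last two divisors are at most $2$. The claim follows from $\rad(xy)=\rad(x)\rad(y)/\rad(\gcd(x,y))$.

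Let $n-m$ be odd. By Theorem \ref{th:main} and Proposition \ref{prop:line}, with $\gamma=\varphi$ and $(e,f)=(1,-1)$, we only have to examine the progressions \eqref{eq:prog} on which $\Phi$ has a multiple root $\tau$. Put $\eta=(-1)^m$ for the Fibonacci numbers and $\eta=-(-1)^m$ for the Lucas numbers. With $X=\varphi^{n_0}\tau^P$ and $Y=\varphi^{m_0}\tau^Q$, the conditions for a multiple root read
$$X+\frac\eta X=-\Bigl(Y-\frac\eta Y\Bigr)=:\sigma,\qquad P\Bigl(X-\frac\eta X\Bigr)=-Q\Bigl(Y+\frac\eta Y\Bigr).$$
Squaring the second gives $(P^2-Q^2)\sigma^2=4\eta(P^2+Q^2)$. The coefficients of $\Phi/a$ are algebraic integers, and the two extreme ones are units. So $\tau$ is a unit and $\sigma$ is an algebraic integer. Hence $P^2-Q^2$ divides $8$, and $(P,Q)$ is $(1,0)$ or $(3,1)$.

If $(P,Q)=(1,0)$, then $\sigma^2=4\eta$, while $\sigma^2$ equals $5F_m^2$ or $L_m^2$, respectively. This would require the Lucas case with $m=0$ and $\eta=1$, contrary to the definition of $\eta$.

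If $(P,Q)=(3,1)$, then $\sigma=\iota\sqrt5$ and $X-\eta/X=\pm\iota$, where $\iota^2=\eta$. Thus $X=\iota\varphi^{\pm1}$ and $Y=\mp\iota\varphi^{\pm2}$, and
$$\varphi^{3m-n}=Y^3/X=\mp\eta\,\varphi^{\pm5}.$$
The left side is positive, so $n=3m+5\eta$. On these lines Binet's formulas give, respectively,
$$F_n+F_m=5F_{m+2\eta}^2F_{m+\eta},\qquad L_n+L_m=L_{m+2\eta}^2L_{m+\eta}.$$
Consecutive terms are coprime. So the logarithm of the radical is $2m\log\varphi+o(n)$, which is the claim with $\delta=m$.

Finally, in case (i) we have $\delta\le(n+5)/3$, since $v_2(i)>v_2(j)$ implies $n=i+j\ge3g$. In case (ii) we have $\delta\le n/2$ for large $n$. Both bounds are attained infinitely often, and this gives the values of $\kappa^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} P. Bajpai and M. A. Bennett, \emph{Effective $S$-unit equations beyond $3$ terms: Newman's conjecture}, arXiv:2308.05162.

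\bibitem{BL} J. J. Bravo and F. Luca, \emph{On the Diophantine equation $F_n+F_m=2^a$}, Quaest. Math. 39 (2016), 391--400.

\bibitem{Bu} Y. Bugeaud, \emph{On the Zeckendorf representation of smooth numbers}, arXiv:1909.03863.

\bibitem{CZ} P. Corvaja and U. Zannier, \emph{A lower bound for the height of a rational function at $S$-unit points}, Monatsh. Math. 144 (2005), 203--224.

\bibitem{GNSW} J. Guo, K. D. Nguyen, C.-L. Sun and J. T.-Y. Wang, \emph{Vojta's abc conjecture for algebraic tori and applications over function fields}, arXiv:2106.15881.

\bibitem{HJ} K. He and W. Jian, \emph{Effective noncancellation and positivity for simple linear recurrences}, arXiv:2612.20630.

\bibitem{Le} A. Levin, \emph{Greatest common divisors and Vojta's conjecture for blowups of algebraic tori}, Invent. Math. 215 (2019), 493--533.

\bibitem{MR} E. Mazumdar and S. S. Rout, \emph{Prime powers in sums of terms of binary recurrence sequences}, Monatsh. Math. 189 (2019), 695--714.

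\bibitem{McD} W. L. McDaniel, \emph{The g.c.d. in Lucas sequences and Lehmer number sequences}, Fibonacci Quart. 29 (1991), 24--29.

\bibitem{OAI} OpenAI, preprint on Vojta's conjecture, version of December 11, 2026, Sections 2 and 8; quoted after \cite[Section 4.1]{HJ}.

\bibitem{PZ} I. Pink and V. Ziegler, \emph{Effective resolution of Diophantine equations of the form $u_n+u_m=wp_1^{z_1}\cdots p_s^{z_s}$}, Monatsh. Math. 185 (2018), 103--131.

\bibitem{RW} P. Ribenboim and G. Walsh, \emph{The ABC conjecture and the powerful part of terms in binary recurring sequences}, J. Number Theory 74 (1999), 134--147.

\bibitem{RM} S. S. Rout and N. K. Meher, \emph{$S$-parts of sums of terms of linear recurrence sequences}, arXiv:2004.06988.

\bibitem{Se} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{Si} J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. 145 (2005), 333--350.

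\bibitem{Sk1} \emph{Decidability of the Skolem problem for integer linear recurrence sequences}, arXiv:2612.20482.

\bibitem{Sk2} \emph{The Skolem problem in arbitrary order and positivity for simple recurrences}, arXiv:2612.33319.

\end{thebibliography}

\end{document}
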